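\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\oN}{\overline{\calN}}
\newcommand{\oD}{\overline{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
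\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Cox ring and the birational geometry of the moduli space of marked cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cox ring of the Baily--Borel compactification of the moduli space of marked complex cubic surfaces is generated by the equations of the 36 nodal divisors and the 45 Eckardt divisors. This determines its cone of effective divisors. We also determine the movable cone, and the nef cones of all small $\QQ$-factorial modifications.
\end{abstract}

\maketitle

\section{Introduction}

A marking of a smooth complex cubic surface is a labeling of its 27 lines that respects incidence. The moduli space $\calM_{\rm sm,m}$ of marked cubic surfaces, which is also the moduli space of six ordered points in general position in $\PP^2$, goes back to Cayley and Coble. Naruki \cite{naruki} constructed a smooth compactification $\oN$ of this fourfold, together with a contraction of 40 divisors onto the GIT compactification $\calN$. In the ball quotient model of Allcock, Carlson and Toledo \cite{ACT}, the space $\calN$ is the Baily--Borel compactification, and Gallardo, Kerr and Schaffler \cite{GKS} showed that $\oN$ is the toroidal one. Thus there is a diagram
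\begin{equation}\label{equ:diagram}
\xymatrix{
\oN\cong\overline{\calB_4/\Gamma_m}\ar[r]\ar[d]_p&\overline{\calB_4/\Gamma}\ar[d]\\
\calN\cong(\calB_4/\Gamma_m)^*\ar[r]&(\calB_4/\Gamma)^*\cong\PP(1,2,3,4,5)
}
\end{equation}
whose horizontal arrows are quotients by the Weyl group $W(E_6)$.

The Chow groups of $\oN$ were computed by Colombo and van Geemen \cite{CvG}. Cones of divisors have so far been determined for classes with a large symmetry group. Schock \cite{schock} found the $W(E_6)$-invariant effective and nef cones of $\oN$, which have dimension 2, and the corresponding birational models. Casalaina-Martin, Grushevsky and Hulek \cite{CMGH} found the effective and nef cones of $\oN/W(E_6)$, and those of the moduli space $\oN/W(D_5)$ of cubic surfaces with a line, which have dimension 3.

In this paper we impose no symmetry, and we work on $\calN$, whose group $\Cl(\calN)$ of Weil divisor classes is free of rank 21. Besides the cones, we describe the sections of every divisor, that is, the Cox ring
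$$
\Cox(\calN)=\bigoplus_{Q\in\Cl(\calN)}H^0(\calN,Q).
$$
Two kinds of divisors appear in the answer. There are 36 \emph{nodal divisors} $D_\alpha$, indexed by the roots $\pm\alpha$ of $E_6$. There are 45 \emph{Eckardt divisors} $E_\tau$, indexed by the tritangent planes $\tau$; along $E_\tau$ the three lines of $\tau$ are concurrent. These 81 divisors are the images of the mirrors of the complex reflections in $\Gamma$, see \cite{ACT,AF}. We denote their equations in the Cox ring by $x_\alpha$ and $e_\tau$.

\begin{teo}\label{teo:cox}
The ring $\Cox(\calN)$ is minimally generated by the $81$ sections $x_\alpha$ and $e_\tau$.
\end{teo}

The proof is given at the end of \S\ref{sec:cox}. It has the following consequence for effective divisors.

\begin{cor}\label{cor:eff}
Every effective divisor on $\calN$ is linearly equivalent to a sum of nodal and Eckardt divisors. In particular
\begin{equation}\label{equ:eff}
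\Eff(\calN)=\sum_\alpha\RR_{\ge0}D_\alpha+\sum_\tau\RR_{\ge0}E_\tau,
\end{equation}
and this cone has exactly $81$ extremal rays. For every subgroup $G\subset W(E_6)$, the effective cone of $\calN/G$ is generated by the images of these divisors.
\end{cor}

Theorem \ref{teo:cox} is an $E_6$ counterpart of Castravet's theorem \cite{castravet} that the Cox ring of $\overline{\calM}_{0,6}$ is generated by the boundary and Keel--Vermeire divisors; the effective cone of that threefold had been found by Hassett and Tschinkel \cite{HT}. The theorem can also be restated in classical terms. Six points of $\PP^2$ have the following 66 irreducible $\SL(3,\CC)$-invariants: the 20 determinants, the invariant that vanishes when the points lie on a conic, and the equations of the 45 Eckardt loci.

\begin{cor}\label{cor:classical}
The following holds.
\begin{itemize}
\item[(i)] For all integers $d_i,m_{ij}\ge0$, the space of $\SL(3,\CC)$-invariants of six points $p_1,\dots,p_6$ that have multidegree $(d_i)$ and vanish to order at least $m_{ij}$ along each diagonal $p_i=p_j$ is spanned by the monomials in these $66$ invariants that it contains.
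\item[(ii)] The space of modular forms for $\Gamma_m$ of a given weight and character, vanishing to at least given orders along the mirrors over each $D_\alpha$, is spanned by those of its elements that have no zeros outside the mirrors of $\Gamma$.
\end{itemize}
\end{cor}

We deduce Theorem \ref{teo:cox} from a description of the Mori theory of $\calN$. This variety is not $\QQ$-factorial, and by a \emph{model} of $\calN$ we mean a normal projective $\QQ$-factorial variety identified with $\calN$ in codimension one. In \S\ref{sec:setup} we identify $\Cl(\calN)_\RR$ with the space of quadratic forms on the real span $\fh$ of the roots, in such a way that $D_\alpha=(\alpha,\cdot)^2$. We write $Q(x)$ for such a form and $Q(x,y)$ for its bilinear form, and we view the 27 lines as the minuscule weights in $\fh$. Each root $\gamma$ is a difference $a_i-b_i$ of skew lines in six ways, and these twelve lines form a double-six. The roots orthogonal to $\gamma$ are the $\beta_{ij}=a_i-a_j$. We define linear functionals on $\Cl(\calN)_\RR$ by
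\begin{equation}\label{equ:curves}
\begin{aligned}
M_{\gamma,i}\cdot Q&=Q(a_i,b_i),&\qquad M'_{\gamma,i}&=\tfrac12\textstyle\sum_{k}M_{\gamma,k}-M_{\gamma,i},\\
C_\tau\cdot Q&=\tfrac12\Big(\tr Q-\textstyle\sum_{\ell\in\tau}Q(\ell)\Big),& L_{\gamma,\beta_{ij}}&=\tfrac12\textstyle\sum_kM_{\gamma,k}-M_{\gamma,i}-M_{\gamma,j}.
\end{aligned}
\end{equation}
The 40 cusps of $\calN$ correspond to the root subsystems $\Theta=A\perp A'\perp A''$ of type $3A_2$. We write $t_A(Q)$ for the trace of the restriction of $Q$ to the plane spanned by $A$.

\begin{teo}\label{teo:movnef}
The following holds.
\begin{itemize}
\item[(i)] Every model of $\calN$ is smooth.
\item[(ii)] The movable cone is
\begin{equation}\label{equ:mov}
\Mov(\calN)=\{Q\mid M_{\gamma,i}\cdot Q\ge0,\ M'_{\gamma,i}\cdot Q\ge0,\ C_\tau\cdot Q\ge0\ \text{ for all }\gamma,i,\tau\},
\end{equation}
and each of these $216+216+45$ inequalities defines a facet.
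\item[(iii)] Remove from the interior of $\Mov(\calN)$ the $270$ hyperplanes $L_{\alpha,\beta}\cdot Q=0$, where $\alpha\perp\beta$, and the classes $Q$ for which, at some cusp, the minimum of $t_A(Q),t_{A'}(Q),t_{A''}(Q)$ is attained more than once. The connected components of what remains are exactly the ample cones of the models.
\end{itemize}
\end{teo}

Part (i) is proved in \S\ref{sec:models}, by adapting to $\calN$ the analysis of small modifications of smooth Fano fourfolds due to Casagrande \cite{casagrande}. Parts (ii) and (iii) are proved in \S\ref{sec:movnef}. Smoothness bounds the degrees of the extremal curves, and the root system then leaves very few possibilities. For Theorem \ref{teo:cox} we use the Koszul complex of two sections, a technique familiar from Cox rings of surfaces, see for example \cite{TVV}. The main point is the choice of the two sections, made in Lemma \ref{lem:goodpair}. No computer calculations are needed.

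Our results describe the effective divisors on the toroidal compactification $\oN$ only modulo its 40 cusp divisors. We do not determine $\Eff(\oN)$ itself, nor the relations in $\Cox(\calN)$.

\section{The set-up, and the divisor classes}\label{sec:setup}

We normalize the roots by $(\alpha,\alpha)=2$, and we count them up to sign. Two roots are \emph{adjacent}, written $\alpha\sim\beta$, if $(\alpha,\beta)=\pm1$. They then lie in a unique subsystem of type $A_2$, which is a factor of a unique cusp. A root is orthogonal to 15 roots, forming an $A_5$, and adjacent to 20, so it lies in ten subsystems of type $A_2$.

A line satisfies $(\ell,\ell)=4/3$ and $(\ell,\alpha)\in\{0,\pm1\}$. Two distinct lines have product $1/3$ if they are skew and $-2/3$ if they meet. A tritangent $\tau$ is a triple of lines with sum zero. The twelve roots orthogonal to $\tau$ form a subsystem $\Phi_\tau$ of type $D_4$, and every $D_4$ in $E_6$ arises in this way. Any other root has products $1,-1,0$ with the lines of $\tau$.

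We use the following facts about $\oN$. They come from Naruki's construction \cite{naruki}, and can be found in \cite[\S\S1--4]{CvG} and \cite[\S2]{schock}.

\begin{teo}[Naruki; Colombo--van Geemen]\label{teo:naruki}
The variety $\oN$ is smooth, projective and rational. Its boundary is a simple normal crossing divisor, with $36$ components $\oD_\alpha$ and $40$ components $T_\Theta$. The morphism $p$ contracts each $T_\Theta$ to a cusp and is an isomorphism elsewhere. Moreover:
\begin{itemize}
\item[(i)] The $T_\Theta$ are pairwise disjoint, $\oD_\alpha$ meets $T_\Theta$ only if $\alpha\in\Theta$, and $\oD_\alpha\cap\oD_\beta=\emptyset$ if $\alpha\sim\beta$.
\item[(ii)] $T_\Theta\cong(\PP^1)^3$ has normal bundle $\calO(-1,-1,-1)$. The divisors $\oD_\alpha$ for the three roots in the $i$-th factor of $\Theta$ cut out three fibers of the $i$-th projection to $\PP^1$.
\item[(iii)] $\oD_\gamma\cong\overline{\calM}_{0,6}$. The $\oD_\beta$ with $\beta\perp\gamma$ cut out the $15$ boundary divisors $\Delta_{ij}$, and the $T_\Theta$ cut out the $10$ boundary divisors $\Delta_{ijk}$.
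\item[(iv)] $\Pic(\oN)$ has rank $61$ and is generated by the boundary divisors. The $T_\Theta$ are linearly independent, and $4K_{\oN}=-\sum\oD_\alpha+\sum T_\Theta$.
\item[(v)] The strict transform of $E_\tau$ is a blow-up of $\PP^3$. A general line of this $\PP^3$ has degree $-1$ on that divisor, has degree $1$ on $\oD_\alpha$ for $\alpha\in\Phi_\tau$, and meets no other boundary divisor.
\end{itemize}
\end{teo}

In (v), the $\PP^3$ is the exceptional divisor over the identity of the $D_4$ torus in Naruki's construction, and the later steps of the construction do not change a neighborhood of a general line.

By (iv), the group $\Cl(\calN)$ has rank 21 and is generated by the $D_\alpha$. It is free, because by Lemma \ref{lem:resolution} below it is the Picard group of a smooth projective rational variety.

\begin{lem}\label{lem:classes}
The assignment $D_\alpha\mapsto(\alpha,\cdot)^2$ identifies $\Cl(\calN)_\RR$ with the space of quadratic forms on $\fh$.
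\end{lem}
\begin{proof}
The squares of the roots span the quadratic forms, as one sees from the sums of simple roots along the paths in the Dynkin diagram. So both spaces are 21-dimensional quotients of the permutation representation $\RR^{36}$ of $W(E_6)$. This representation is the sum of irreducible representations of dimensions 1, 15 and 20, see \cite[Theorem 2.4]{CvG}. Hence the two kernels agree.
\end{proof}

We put $H=-K_\calN=\frac14\sum D_\alpha$. This class is ample, since a multiple of it is the pullback of the discriminant on $\PP(1,2,3,4,5)$. For an irreducible root subsystem with Coxeter number $h$, the sum of the $(\alpha,\cdot)^2$ over its roots is $h$ times the squared length of the projection to its span. Therefore $H(x)=3(x,x)$, and
\begin{equation}\label{equ:relations}
\sum_\alpha D_\alpha=4H,\qquad \sum_{\alpha\in\Theta}D_\alpha=H,\qquad \sum_{\beta\perp\gamma}D_\beta=2H-3D_\gamma,\qquad \sum_{\delta\sim\gamma}D_\delta=2H+2D_\gamma.
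\end{equation}
The trace is an integer on $\Cl(\calN)$. It is positive on nonzero effective divisors, since the average of $Q$ over $W(E_6)$ is $\frac1{18}(\tr Q)H$.

\begin{rem}
The class of $E_\tau$ is the form $(x,x)+\sum_{\ell\in\tau}(\ell,x)^2$. Indeed, invariance under the stabilizer of $\tau$ leaves two coefficients, and these are fixed by Theorem \ref{teo:naruki}(v) and the relation $\sum E_\tau=25H$ of \cite[Theorem 2.4]{CvG}. This makes \eqref{equ:eff} explicit, but we shall not use it.
\end{rem}

By a \emph{curve class} we mean a linear functional $C$ on $\Cl(\calN)_\RR$. Its \emph{degree} is $C\cdot H$. The functionals \eqref{equ:curves} have the following values, and vanish on all $D_\alpha$ that are not listed.
\begin{equation}\label{equ:table}
\begin{array}{l|c|l|l}
&\text{degree}&\text{negative values}&\text{value $1$ on $D_\alpha$ for}\\
\hline
M_{\gamma,i}&1&-1\text{ on }D_\gamma&\alpha=\beta_{ij},\ j\ne i\\
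M'_{\gamma,i}&2&-2\text{ on }D_\gamma&\alpha=\beta_{jk},\ j,k\ne i\\
C_\tau&3&&\alpha\in\Phi_\tau\\
L_{\gamma,\beta}&1&-1\text{ on }D_\gamma\text{ and }D_\beta&\alpha\perp\gamma,\beta
\end{array}
\end{equation}
For the first row, note that if $\delta\sim\gamma$ then $(a_i,\delta)$ and $(b_i,\delta)$ differ by one, so that their product is zero. The table shows in particular that $L_{\gamma,\beta}=L_{\beta,\gamma}$.

\begin{lem}\label{lem:span}
A curve class vanishes on $D_\delta$ for all $\delta\sim\gamma$ if and only if it has the form $\sum s_iM_{\gamma,i}$. Such a class has degree $\sum s_i$, and has value $s_i+s_j$ on $D_{\beta_{ij}}$.
\end{lem}
\begin{proof}
By \eqref{equ:table}, the six classes $M_{\gamma,i}$ are independent and have these properties. So it is enough to see that the twenty $D_\delta$ span a space of dimension 15. These roots are $\frac12\gamma\pm z_r$ for $r=1,\dots,10$, where the $z_r$ span $\gamma^\perp$, and $(z_r,z_r)=\frac32$ and $(z_r,z_s)=\pm\frac12$ for $r\ne s$. The forms $(\gamma,\cdot)(z_r,\cdot)$ contribute 5 dimensions. The forms $\frac14(\gamma,\cdot)^2+(z_r,\cdot)^2$ contribute 10 more, since the Gram matrix $\big((z_r,z_s)^2\big)$ of the forms $(z_r,\cdot)^2$ is positive definite.
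\end{proof}

\begin{lem}\label{lem:covering}
The only prime divisor on $\calN$ on which $M_{\gamma,i}$ or $M'_{\gamma,i}$ is negative is $D_\gamma$. The only prime divisor on which $C_\tau$ is negative is $E_\tau$, and $C_\tau\cdot E_\tau=-1$.
\end{lem}
\begin{proof}
If two of the divisors $\Delta_{ij}$ on $\oD_\gamma$ meet, then the corresponding roots are orthogonal. The incidence graph of the $\Delta_{ij}$ and the orthogonality graph of the $\beta_{ij}$ are both the graph of disjoint pairs in $\{1,\dots,6\}$, whose automorphism group is $S_6$. We can therefore number the marked points so that $\oD_{\beta_{ij}}$ cuts out $\Delta_{ij}$.

A general fiber of the map $\overline{\calM}_{0,6}\to\overline{\calM}_{0,5}$ forgetting the $i$-th point meets each $\Delta_{ij}$ once and meets no other boundary divisor. A general line in Kapranov's model $|\psi_i|:\overline{\calM}_{0,6}\to\PP^3$ meets each $\Delta_{jk}$ with $j,k\ne i$ once and meets no other boundary divisor. These curves avoid the $T_\Theta$, and by Lemma \ref{lem:span} their classes are $M_{\gamma,i}$ and $M'_{\gamma,i}$. The line in Theorem \ref{teo:naruki}(v) has class $C_\tau$. In each case we have a family of irreducible complete curves in the smooth locus of $\calN$ that sweeps out a dense subset of the divisor in question. The claim follows.
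\end{proof}

In the same way, consider the map $\Delta_{ij}\cong\overline{\calM}_{0,5}\to\PP^2$ that contracts the four curves $\Delta_{ij}\cap\Delta_{ijk}$. A general line of this $\PP^2$ avoids the $T_\Theta$, has degree $-1$ on $\Delta_{ij}$, and meets each $\Delta_{kl}$ with $k,l\notin\{i,j\}$ once. Its class is therefore $L_{\gamma,\beta_{ij}}$. For $\alpha\perp\beta$ we write $P_{\alpha,\beta}$ for the surface $\oD_\alpha\cap\oD_\beta$ and for its images, and we call such a curve a \emph{general line} of $P_{\alpha,\beta}$.

\section{The small modifications}\label{sec:models}

We start by resolving the cusps. Divisors and divisor classes keep their names on all models.

\begin{lem}\label{lem:resolution}
Let $Q$ be a rational class such that at each cusp $\Theta=A\perp A'\perp A''$ the minimum of $t_A(Q),t_{A'}(Q),t_{A''}(Q)$ is attained exactly once, say at $A$. We call $A$ the \emph{distinguished} factor. There is a projective small resolution $X_0\to\calN$, on which $Q$ is relatively ample, with the following properties.
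\begin{itemize}
\item[(i)] The fiber over $\Theta$ is a surface $\Sigma_\Theta\cong\PP^1\times\PP^1$, and the restriction of a class $Q'$ to $\Sigma_\Theta$ has bidegree
\begin{equation}\label{equ:bidegree}
\tfrac12\big(t_{A'}(Q')-t_A(Q'),\ t_{A''}(Q')-t_A(Q')\big).
\end{equation}
\item[(ii)] Let $\alpha\sim\beta$. If these roots lie in the distinguished factor of a cusp $\Theta$, then $D_\alpha$ and $D_\beta$ meet transversally, with intersection $\Sigma_\Theta$. Otherwise they are disjoint.
\end{itemize}
\end{lem}
\begin{proof}
Consider the projection $T_\Theta\to\PP^1\times\PP^1$ that forgets the distinguished factor. The normal bundle of $T_\Theta$ has degree $-1$ on its fibers. By the Fujiki--Nakano criterion \cite{FN}, the variety $\oN$ is then the blow-up of a complex manifold $X_0$ along 40 disjoint surfaces $\Sigma_\Theta$, and $p$ factors through $X_0$.

Near $T_\Theta$, the pullback of $D_\alpha\subset X_0$ is $\oD_\alpha+T_\Theta$ if $\alpha\in A$, and $\oD_\alpha$ otherwise. Together with Theorem \ref{teo:naruki}(i), this gives (ii). It also shows that $D_\alpha$ has bidegree $(-1,-1)$, $(1,0)$, $(0,1)$ or $(0,0)$, according as $\alpha$ lies in $A$, in $A'$, in $A''$, or outside $\Theta$. The triples $(t_A,t_{A'},t_{A''})$ of these classes are $(2,0,0)$, $(0,2,0)$, $(0,0,2)$ and $(\frac23,\frac23,\frac23)$. This proves (i) by linearity. In particular $Q$ is ample on all fibers of $X_0\to\calN$. So it is relatively ample, and $X_0$ is projective.
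\end{proof}

The anticanonical class $H$ of $X_0$ is nef and big, and the curves of degree zero are those in the $\Sigma_\Theta$. Hence $X_0$ and all other models are of Fano type, and they are Mori dream spaces by \cite[Corollary 1.3.2]{BCHM}. We recall from \cite[Proposition 1.11]{HK} what this implies. The cone $\Mov(\calN)$ is rational polyhedral, and is the support of a finite fan whose maximal cones are the nef cones of the models. A facet of a nef cone that meets the interior of $\Mov(\calN)$, which we call a \emph{wall}, gives a small contraction, and the model on the other side is its flip. Any other facet gives a contraction that is divisorial or of fiber type.

By Lemma \ref{lem:resolution}, for a dense set of directions $Q$ the class $H+\varepsilon Q$ is movable for small $\varepsilon>0$. Thus $H$ lies in the interior of $\Mov(\calN)$.

We also use Kawamata's theorem \cite{kawamata}: the exceptional locus of a small $K$-negative extremal contraction of a smooth projective fourfold is a disjoint union of planes $\PP^2$ with normal bundle $\calO(-1)^{\oplus2}$. The flip is obtained by blowing up these planes and contracting each exceptional divisor $\PP^2\times\PP^1$ to $\PP^1$. It is smooth, and the class of each flipped curve is minus the class of a line in the plane.

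\begin{pro}\label{pro:models}
Every model $X$ is obtained from a resolution $X_0$ as in Lemma \ref{lem:resolution} by flipping finitely many pairwise disjoint planes with normal bundle $\calO(-1)^{\oplus2}$. In particular $X$ is smooth. If $\Lambda\subset X$ is the union of the flipped curves, then:
\begin{itemize}
\item[(i)] an irreducible curve $C\not\subset\Lambda$ that meets $\Lambda$ has larger degree than its transform in $X_0$;
\item[(ii)] a plane $P\subset X$ with $H|_P=\calO(1)$ is disjoint from $\Lambda$.
\end{itemize}
\end{pro}
\begin{proof}
We first prove (i) and (ii) for a model that is obtained in the stated way. The components of $\Lambda$ have degree $-1$. For large $m$ the system $|mH|$ is free on $X_0$, while on $X$ it has $\Lambda$ in its base locus. This gives (i).

In (ii), the plane $P$ contains no component of $\Lambda$. So a general line of $P$ avoids $\Lambda$ and has degree 1 on $X_0$, and therefore $P$ is not the transform of any $\Sigma_\Theta$. If $P$ contained a point of $\Lambda$, then by (i) the lines through this point would have degree zero on $X_0$. They would all lie in the transform of some $\Sigma_\Theta$, which is a contradiction.

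Now let $X$ be any model. Choose a general rational ample class $Q$ on $X$, and let $X_0$ be the resolution attached to $Q$. For small $s>0$ the class $(1-s)H+sQ$ is ample on $X_0$. As $s$ grows to 1, this class crosses finitely many walls, transversally and at points of their relative interiors. At each crossing its degree on the contracted curves passes from positive to negative, so these curves have positive degree on $H=-K$. By Kawamata's theorem and induction, each crossing is a flip of disjoint planes in a smooth fourfold. By (ii) these planes avoid the curves created earlier.
\end{proof}

This proves Theorem \ref{teo:movnef}(i). We record the consequence that will be used most.

\begin{cor}\label{cor:adjacent}
Let $\alpha,\beta,\delta$ be the three roots of a factor $A$ of a cusp $\Theta$, and let $X$ and $X_0$ be as in Proposition \ref{pro:models}. If $A$ is not distinguished, then $D_\alpha\cap D_\beta=\emptyset$ on $X$. If $A$ is distinguished, then the scheme $D_\alpha\cap D_\beta\subset X$ is reduced, is the transform of $\Sigma_\Theta$, and is contained in $D_\delta$.
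\end{cor}
\begin{proof}
As $X$ is smooth, $D_\alpha\cap D_\beta$ is empty or a local complete intersection of pure dimension 2. So it has no associated points in $\Lambda$. On $X\setminus\Lambda\subset X_0$ we apply Lemma \ref{lem:resolution}(ii).
\end{proof}

\section{The movable and nef cones}\label{sec:movnef}

For a curve class $C$ we write $d=C\cdot H$ and $n_\alpha=C\cdot D_\alpha$. The relations \eqref{equ:relations} become
\begin{equation}\label{equ:numbers}
\sum_\alpha n_\alpha=4d,\qquad\sum_{\alpha\in\Theta}n_\alpha=d,\qquad\sum_{\beta\perp\gamma}n_\beta=2d-3n_\gamma,\qquad\sum_{\delta\sim\gamma}n_\delta=2d+2n_\gamma.
\end{equation}
For a curve on a model these numbers are integers, because the model is smooth.

\begin{lem}\label{lem:conics}
Let $C$ be a curve class for which all $n_\alpha$ are non-negative integers. Then $d\ne1$. If $d=2$, then all $n_\alpha\le1$, and there are two incident lines $\ell,\ell'$ with $C\cdot Q=-Q(\ell,\ell')$ for all $Q$.
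\end{lem}
\begin{proof}
The third relation in \eqref{equ:numbers} gives $3n_\gamma\le2d$. For $d=1$ all $n_\gamma$ would vanish, contradicting the first relation. For $d=2$ we find that $n_\alpha=1$ on a set $S$ of eight roots, that $n_\alpha=0$ elsewhere, and that each root of $S$ is orthogonal to exactly one other root of $S$.

Choose $\alpha\perp\alpha'$ in $S$. The roots adjacent to both form two sets
$$
S_\pm=\{\tfrac12(\alpha\pm\alpha')+z\mid z=\pm z_1,\pm z_2,\pm z_3\},
$$
where $z_1,z_2,z_3$ are orthonormal and orthogonal to $\alpha$ and $\alpha'$. We call $i$ the axis of the root if $z=\pm z_i$. Two roots in the same set are orthogonal if their axes agree, and two roots in different sets are orthogonal if their axes differ. The remaining six roots of $S$ lie in $S_+\cup S_-$. After changing the sign of $\alpha'$ we may assume that at least three lie in $S_+$.

Suppose that $S\cap S_-$ contains a root, say with axis 1. Then $S\cap S_+$ has at most one root with another axis. So it has exactly three roots, including the orthogonal pair with axis 1. Hence $S\cap S_-$ also has three roots, and one of them has an axis different from 1. This root is orthogonal to both members of the pair, which is impossible.

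Thus $S=\{\alpha,\alpha'\}\cup S_+$ is the set of roots having product $\pm2$ with $\alpha+\alpha'$. The vectors of norm 4 in the root lattice form one Weyl orbit, so $\alpha+\alpha'=\ell-\ell'$ for two incident lines. Since $-\ell-\ell'$ is again a line, $(\ell,\beta)(\ell',\beta)\ne1$ for every root $\beta$. Therefore $-(\ell,\beta)(\ell',\beta)$ is 1 for $\beta\in S$, and is 0 otherwise.
\end{proof}

If $\{\ell',\ell_1,\ell_2\}$ is a tritangent that does not contain $\ell$, then $\ell$ is skew to $\ell_1$ and $\ell_2$, and
\begin{equation}\label{equ:conicsplits}
-Q(\ell,\ell')=Q(\ell,\ell_1)+Q(\ell,\ell_2).
\end{equation}
So the classes of degree 2 in the lemma are sums of two different classes $M_{\gamma,i}$.

\begin{proof}[Proof of Theorem \ref{teo:movnef}(ii)]
By Lemma \ref{lem:covering}, the inequalities in \eqref{equ:mov} hold on $\Mov(\calN)$. We show that the inequality defining any facet of $\Mov(\calN)$ follows from them.

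Such a facet contains a facet of the nef cone of some model $X$. The corresponding extremal contraction $f:X\to Y$ is divisorial or of fiber type. It is $K$-negative, since $H$ is interior to $\Mov(\calN)$. Let $C$ be a contracted rational curve of minimal degree $d$, so that the facet is defined by $C\cdot Q\ge0$. Let $F$ be an irreducible component of a fiber through a general point of $\Exc(f)$. The Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{wisniewski} states that
$$
\dim\Exc(f)+\dim F\ge\dim X+d-1.
$$
If $f$ is divisorial, this gives $d\le\dim F\le3$. If $f$ is of fiber type, then $Y$ has Picard rank 20, so $\dim Y\ge2$ and $d\le\dim F+1\le3$.

If $D_\alpha\ne\Exc(f)$, then $F\not\subset D_\alpha$. So $n_\alpha\ge0$, with strict inequality if and only if $D_\alpha$ meets $F$, and in that case $D_\alpha$ is ample on $F$. We claim the following.
\begin{itemize}
\item[$(*)$] Assume $\dim F\ge2$. Let $\{\alpha,\beta,\delta\}$ be a factor of a cusp none of whose nine nodal divisors is $\Exc(f)$. If $n_\alpha,n_\beta>0$, then $d=3$ and $n_\alpha=n_\beta=n_\delta=1$.
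\end{itemize}
Indeed, the ample divisors $D_\alpha|_F$ and $D_\beta|_F$ meet. By Corollary \ref{cor:adjacent} the divisor $D_\delta$ then meets $F$, so $n_\delta>0$. The claim now follows from the second relation in \eqref{equ:numbers}, as $d\le3$.

\emph{Case 1: $\Exc(f)$ is not a nodal divisor.} Then all $n_\alpha\ge0$, so $d\ne1$ by Lemma \ref{lem:conics}. If $d=2$, then by \eqref{equ:conicsplits} the class $C$ is a sum of two non-proportional functionals that are non-negative on $\Mov(\calN)$, and it cannot define a facet. Hence $d=3$ and $\dim F\ge2$.

Let $S$ be the set of roots with $n_\alpha>0$. By the last relation in \eqref{equ:numbers}, every root of $S$ is adjacent to another root of $S$. So $(*)$ shows that $S$ is a root subsystem and that $n_\alpha=1$ on $S$. By \eqref{equ:numbers} it has 12 roots, each adjacent to 8 others. In an irreducible system with Coxeter number $h$, a root is adjacent to $2h-4$ others. The components of $S$ thus have $h=6$, and are of type $D_4$ or $A_5$. As $A_5$ has 15 roots, $S=\Phi_\tau$ for some $\tau$, and $C=C_\tau$.

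\emph{Case 2: $\Exc(f)=D_\gamma$.} Then $n_\gamma\le-1$, and
\begin{equation}\label{equ:bound}
\sum_{\delta\sim\gamma}n_\delta\le2d-2.
\end{equation}
We claim that all terms of this sum vanish. Otherwise $\dim F\ge d\ge2$, and we choose $\delta\sim\gamma$ with $n_\delta>0$. Let $\delta'$ be the third root of the $A_2$ spanned by $\gamma$ and $\delta$. Each of the other nine subsystems $A_2$ through $\delta$ contains one more root adjacent to $\gamma$, and its cusp does not contain $\gamma$. So $(*)$ applies to these nine subsystems. Let $r$ be the number of them that contain a root $\alpha\ne\delta$ with $n_\alpha>0$. The last relation in \eqref{equ:numbers}, applied to $\delta$, and the bound \eqref{equ:bound} give
$$
2r+n_\gamma+n_{\delta'}=2d+2n_\delta,\qquad r+n_\delta+n_{\delta'}\le2d-2.
$$
If $r=0$, the equation gives $n_{\delta'}>2d$, contradicting the inequality. If $r>0$, then $d=3$ and $n_\delta=1$ by $(*)$. We get $2r+n_{\delta'}\ge9$ and $r+n_{\delta'}\le3$, again a contradiction. This proves the claim.

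By Lemma \ref{lem:span} we have $C=\sum s_iM_{\gamma,i}$ with $s_i+s_j\ge0$ for $i\ne j$. Either all $s_i\ge0$, or exactly one $s_i$ is negative, and then
$$
C=-2s_iM'_{\gamma,i}+\sum_{j\ne i}(s_i+s_j)M_{\gamma,j}.
$$
In both cases $C\cdot Q\ge0$ follows from the listed inequalities. This proves \eqref{equ:mov}.

It remains to see that no inequality is redundant. The class $C_\tau$ is the only one in the list that is negative on $E_\tau$. By \eqref{equ:table}, all classes in the list are non-negative on $H+D_\gamma$, and the only ones that vanish on it are the twelve $M_{\gamma,i}$ and $M'_{\gamma,i}$. These twelve therefore span a face of the dual cone, namely $\{s_i+s_j\ge0\}$, and each of them is extremal in that face.
\end{proof}

\begin{lem}\label{lem:planes}
Let $P$ be a plane contracted by a small $K$-negative extremal contraction of a model. Then $P=P_{\gamma,\beta}$ for two orthogonal roots, and a line in $P$ has class $L_{\gamma,\beta}$.
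\end{lem}
\begin{proof}
By Proposition \ref{pro:models}(ii) we may view $P$ in $X_0$. As $H$ is ample on $P$, its general point lies over the smooth locus of $\calN$. So $P$ lies in at most two nodal divisors, and if it lies in two, their roots are orthogonal.

A line $C\subset P$ has $d=1$. By Lemma \ref{lem:conics} some $n_\gamma$ is negative, and then $P\subset D_\gamma$. For $\delta\sim\gamma$ we get $P\not\subset D_\delta$, so $n_\delta\ge0$. The last relation in \eqref{equ:numbers} forces $n_\gamma=-1$ and $n_\delta=0$ for all $\delta\sim\gamma$. Thus $C=\sum s_iM_{\gamma,i}$ with $\sum s_i=1$.

Since $C$ defines a wall, it is negative somewhere on $\Mov(\calN)$. By the end of Case 2 above, some $s_i+s_j$ is negative, say $n_\beta=s_1+s_2<0$ for $\beta=\beta_{12}$. Then $P=P_{\gamma,\beta}$, and $n_\beta=-1$ by the argument used for $\gamma$. All other sums $s_i+s_j$ are non-negative. Hence $s_j\ge\max(-s_1,-s_2)\ge\frac12$ for $j\ge3$, while $s_3+\dots+s_6=2$. It follows that $s_j=\frac12$ for $j\ge3$ and $s_1=s_2=-\frac12$.
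\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:movnef}(iii)]
Let $Z$ be the set removed in the statement. We must show that every ample cone is disjoint from $Z$, and that every wall lies in $Z$.

Let $Q$ be ample on a model $X$, obtained from $X_0$ as in Proposition \ref{pro:models}. The flipped planes meet $\Sigma_\Theta$ in finitely many points, because $H$ is ample on them and trivial on $\Sigma_\Theta$. So the general curves of the two rulings of $\Sigma_\Theta$ lie in $X\setminus\Lambda$, and both entries of \eqref{equ:bidegree} are positive for $Q$. Thus the minimum at $\Theta$ is attained only once.

Next let $\alpha\perp\beta$. If $P_{\alpha,\beta}$ has been flipped, then $-L_{\alpha,\beta}$ is the class of a curve on $X$, and $L_{\alpha,\beta}\cdot Q<0$. If a general line of $P_{\alpha,\beta}\subset X_0$ avoids all flipped planes, then $L_{\alpha,\beta}\cdot Q>0$. In the remaining case, $P_{\alpha,\beta}$ meets another plane, which has been flipped, along a curve over the smooth locus of $\calN$. The boundary has normal crossings there. So by Lemma \ref{lem:planes}, after possibly exchanging $\alpha$ and $\beta$, that plane is $P_{\alpha,\beta'}$ with $\beta'\perp\beta$. Writing $\beta=\beta_{12}$ and $\beta'=\beta_{34}$ in the double-six of $\alpha$, we have
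$$
L_{\alpha,\beta}+L_{\alpha,\beta'}=M_{\alpha,5}+M_{\alpha,6}.
$$
Since $L_{\alpha,\beta'}\cdot Q<0$ and $Q$ is movable, $L_{\alpha,\beta}\cdot Q>0$. Hence $Q\notin Z$.

Now consider a wall, defined by an irreducible curve $C$ on a model $X$. If $C\cdot H\ne0$, then the contraction on one of the two sides is $K$-negative, and the wall lies in $Z$ by Lemma \ref{lem:planes}. If $C\cdot H=0$, then $C$ is disjoint from $\Lambda$ by Proposition \ref{pro:models}(i), and so it lies in some $\Sigma_\Theta$. Its class is a non-negative combination of the two rulings, both of which are non-negative on $\Nef(X)$. One of them therefore vanishes on the wall. By \eqref{equ:bidegree}, the minimum at $\Theta$ is attained twice there.
\end{proof}

\begin{rem}
The results of \cite{CMGH} give a numerical check. Fix a line $\ell$, and let $D^{\rm in}$ and $D^{\rm out}$ be the sums of the $D_\alpha$ with $(\ell,\alpha)\ne0$ and $(\ell,\alpha)=0$, respectively. The class $aT^{\rm in}_{A_1,\ell}+bT_{3A_2,\ell}+cT^{\rm out}_{A_1,\ell}$ of that paper induces the class $Q=aD^{\rm in}+2cD^{\rm out}$ on $\calN$. For a double-six with $a_1=\ell$ one computes $M_{\gamma,1}\cdot Q=4a$, and $M_{\gamma,j}\cdot Q=8c$ for $j>1$. Hence $L_{\gamma,\beta_{12}}\cdot Q=12c-2a$. This vanishes on the extremal nef ray $(a,b,c)=(6,6,1)$ found in \cite{CMGH}.
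\end{rem}

\section{The Cox ring and the effective cone}\label{sec:cox}

We use coordinates adapted to a cusp $\Theta=A\perp A'\perp A''$. There are vectors $u_i$, $v_j$, $w_k$ in the planes of $A$, $A'$, $A''$, respectively, with indices in $\{1,2,3\}$, that have the following properties. Each vector has norm $2/3$, and each triple has sum zero. The roots of $A$ are the $u_i-u_{i'}$, and similarly for $A'$ and $A''$. The 27 roots outside $\Theta$ are the $u_i+v_j+w_k$, and the 27 lines are
$$
u_i-v_j,\qquad v_j-w_k,\qquad w_k-u_i.
$$
Exchanging $A'$ and $A''$ changes the set of lines only by an overall sign, which does not affect the numbers $Q(\ell,\ell')$. We have
\begin{equation}\label{equ:trace}
t_A(Q)=\sum_iQ(u_i)=\tfrac13\sum_{\alpha\in A}Q(\alpha),\qquad \tr Q=t_A(Q)+t_{A'}(Q)+t_{A''}(Q).
\end{equation}

Each index $i$ singles out a pair of roots $\alpha=u_i-u_{i'}$ and $\beta=u_i-u_{i''}$ of $A$. The functional $Q\mapsto Q(\ell,\ell')$ of a pair of skew lines has value 1 on both $D_\alpha$ and $D_\beta$ exactly for the six pairs
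\begin{equation}\label{equ:six}
\{u_i-v_j,\ u_i-v_{j'}\}\quad(j\ne j'),\qquad\{w_k-u_i,\ w_{k'}-u_i\}\quad(k\ne k').
\end{equation}
We say that $\{\alpha,\beta\}$ is a \emph{good pair} for $Q$ if $Q(\ell,\ell')>0$ for these six pairs of lines.

\begin{lem}\label{lem:koszul}
Let $Q\in\Mov(\calN)$ be an integral class, and let $\{\alpha,\beta\}$ be a good pair for $Q$. There is a model $X$ such that every section of $Q$ that vanishes on $D_\alpha\cap D_\beta\subset X$ lies in the ideal $(x_\alpha,x_\beta)\subset\Cox(\calN)$.
\end{lem}
\begin{proof}
Put $N=Q+H-D_\alpha-D_\beta$. By \eqref{equ:table}, the class $H-D_\alpha-D_\beta$ is non-negative on all functionals in \eqref{equ:mov}, except that it has value $-1$ on the six coming from \eqref{equ:six}. On those six, $Q$ has value at least 1. By Theorem \ref{teo:movnef}(ii) the class $N$ is movable, so it is nef on some model $X$. On $X$ we have the Koszul sequence
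$$
0\to\calO_X(K_X+N)\to\calO_X(Q-D_\alpha)\oplus\calO_X(Q-D_\beta)\to\mathcal I_{D_\alpha\cap D_\beta}(Q)\to0,
$$
and it suffices to show that $H^1(X,K_X+N)=0$.

Since $X$ is of Fano type, the base point free theorem gives a contraction $f:X\to Y$ and an ample line bundle $\mathcal L$ on $Y$ with $N=f^*\mathcal L$. Moreover $R^qf_*\calO_X=0$ for $q>0$, by relative Kawamata--Viehweg vanishing. By Serre duality,
$$
H^1(X,K_X+N)^*\cong H^3(X,-N)\cong H^3(Y,\mathcal L^{-1}).
$$
This group is zero if $\dim Y\le2$. If $\dim Y=4$, then $N$ is nef and big, and the group is zero by Kawamata--Viehweg vanishing.

Suppose finally that $\dim Y=3$. As $H$ is big, a general fiber $C$ is a smooth rational curve of degree 2, and it has all $n_\gamma\ge0$. By Lemma \ref{lem:conics} its class is given by two incident lines $\ell,\ell'$, and $n_\alpha,n_\beta\le1$. From
$$
0=C\cdot N=C\cdot Q+2-n_\alpha-n_\beta
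$$
we get $C\cdot Q=0$ and $n_\alpha=n_\beta=1$. So $\ell$ and $\ell'$ have nonzero and opposite products with both $\alpha$ and $\beta$. Up to order, this means that $\ell=u_i-v_j$ and $\ell'=w_k-u_i$ for some $j$ and $k$. For $j'\ne j$, formula \eqref{equ:conicsplits} now gives
$$
C\cdot Q=Q(u_i-v_j,\,u_i-v_{j'})+Q(u_i-v_j,\,v_{j'}-w_k)>0,
$$
a contradiction.
\end{proof}

We need a good pair in a subsystem $A$ for which $t_A(Q)$ is large, since then \eqref{equ:bidegree} forces the vanishing on $D_\alpha\cap D_\beta$. The next lemma provides one. Its proof uses the Eckardt inequalities $C_\tau\cdot Q\ge0$ only in the last line.

\begin{lem}\label{lem:goodpair}
Let $Q\in\Mov(\calN)$ be a nonzero integral class, and let $\mu$ be the maximum of $t_A(Q)$ over all subsystems $A$ of type $A_2$. Then some $A$ with $t_A(Q)=\mu$ contains a good pair for $Q$.
\end{lem}
\begin{proof}
We abbreviate $t_A=t_A(Q)$, and call $A$ \emph{maximal} if $t_A=\mu$. Note that $\mu\ge\frac13\tr Q>0$. Suppose that no maximal subsystem contains a good pair.

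We start with an identity that holds at every cusp. Put
\begin{align*}
m&=Q(u_1-v_1,\,u_1-v_2)&&=Q(u_1)+Q(u_1,v_3)+Q(v_1,v_2),\\
m'&=\sum_{j=1,2}\sum_kQ(u_1-v_j,\,v_3-w_k)&&=6Q(u_1,v_3)+3Q(v_3),\\
m''&=\sum_{i=2,3}\sum_kQ(w_k-u_1,\,w_k-u_i)&&=2t_{A''}-3Q(u_1).
\end{align*}
Only pairs of skew lines occur here, so $m,m',m''\ge0$. Consider the three subsystems
$$
B_k=\{v_1-v_2,\ u_1+v_1+w_k,\ u_1+v_2+w_k\}
$$
of type $A_2$. By \eqref{equ:trace} and $\sum w_k=0$,
$$
\sum_kt_{B_k}=Q(v_1-v_2)+Q(u_1+v_1)+Q(u_1+v_2)+\tfrac23t_{A''}.
$$
Using $v_1+v_2=-v_3$, the right-hand side is $2Q(u_1)-2Q(u_1,v_3)+2Q(v_3)-6Q(v_1,v_2)+\frac23t_{A''}$. Substituting the three expressions above gives
\begin{equation}\label{equ:key}
t_{B_1}+t_{B_2}+t_{B_3}+6m=9Q(u_1)+\tfrac23m'+\tfrac13m''.
\end{equation}

Let $A$ be maximal, and let $i$ be an index with $Q(u_i)\ge\mu/3$. Since the pair singled out by $i$ is not good, one of the six numbers attached to \eqref{equ:six} vanishes. After renumbering, and possibly exchanging $A'$ and $A''$, we may assume that $i=1$ and $m=0$. The left-hand side of \eqref{equ:key} is then at most $3\mu$, and the right-hand side is at least $3\mu$. Hence
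\begin{equation}\label{equ:equality}
Q(u_1)=\mu/3,\qquad m'=m''=0,\qquad B_1,B_2,B_3\text{ are maximal}.
\end{equation}
In particular no $Q(u_i)$ exceeds $\mu/3$, so all three equal $\mu/3$. It follows that $Q(\alpha)=\mu$ for the three roots $\alpha\in A$. This conclusion holds for every maximal subsystem, and so it applies to the $B_k$:
\begin{equation}\label{equ:roots}
Q(v_1-v_2)=\mu,\qquad Q(u_1+v_j+w_k)=\mu\quad(j=1,2).
\end{equation}

From $m''=0$ we get $t_{A''}=\mu/2$. Put $z=Q(u_1,v_3)$. Then $m'=0$ gives $Q(v_3)=-2z$, and $m=0$ gives $Q(v_1,v_2)=-\mu/3-z$. Therefore
$$
\mu=Q(v_1-v_2)=Q(v_3)-4Q(v_1,v_2)=2z+\tfrac43\mu.
$$
So $z=-\mu/6$, and $t_{A'}=2Q(v_3)-2Q(v_1,v_2)=\mu$. Thus $A'$ is maximal too, and $Q(v_j)=\mu/3$ for all $j$. Averaging the second equation of \eqref{equ:roots} over $k$, we obtain $Q(u_1,v_j)=\mu/12$ for $j=1,2$.

Since $Q(u_i)=\mu/3$ for all $i$, this argument applies to each of the three indices. The roles of $A'$ and $A''$ are the same each time, because $t_{A'}=\mu\ne\mu/2=t_{A''}$. So for each $i$ there is an index $\sigma(i)$ with
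$$
Q(u_i,v_{\sigma(i)})=-\mu/6,\qquad Q(u_i,v_j)=\mu/12\quad\text{for }j\ne\sigma(i).
$$
As $\sum_iQ(u_i,v_j)=0$ for each $j$, the map $\sigma$ is a permutation. The three lines $u_i-v_{\sigma(i)}$ therefore form a tritangent $\tau$, and $Q$ takes the value $\mu$ on each of them. Finally $\tr Q=\frac52\mu$ by \eqref{equ:trace}, so
$$
2\,C_\tau\cdot Q=\tfrac52\mu-3\mu<0.
$$
This contradicts $Q\in\Mov(\calN)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:cox} and Corollary \ref{cor:eff}]
Let $R\subset\Cox(\calN)$ be the subalgebra generated by the $x_\alpha$ and $e_\tau$. We show that $H^0(\calN,Q)\subset R$ for every effective class $Q$, by induction on $\tr Q$. The case $Q=0$ is clear, so let $Q\ne0$.

If $Q\notin\Mov(\calN)$, then one of the inequalities in \eqref{equ:mov} fails. By Lemma \ref{lem:covering}, all sections of $Q$ are divisible by some $x_\gamma$ or $e_\tau$, and we conclude by induction.

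If $Q\in\Mov(\calN)$, choose a good pair $\{\alpha,\beta\}\subset A$ as in Lemma \ref{lem:goodpair}, and a model $X$ as in Lemma \ref{lem:koszul}. By induction, the sections of $Q$ that vanish on $D_\alpha\cap D_\beta\subset X$ lie in $R$. We are done if this intersection is empty. Otherwise, by Corollary \ref{cor:adjacent}, the factor $A$ of its cusp $\Theta$ is distinguished for the resolution $X_0$, and the condition on a section is that it vanish on $\Sigma_\Theta\subset X_0$. There are two cases.

Suppose first that $t_A(Q)>\frac13\tr Q$. Then $t_{A'}(Q)$ or $t_{A''}(Q)$ is smaller than $t_A(Q)$. So the bidegree \eqref{equ:bidegree} of $Q$ has a negative entry, and every section vanishes on $\Sigma_\Theta$.

Otherwise, by the maximality of $A$ and \eqref{equ:trace}, we have $t_B(Q)=\frac13\tr Q$ for every subsystem $B$ of type $A_2$. Pairing the last relation in \eqref{equ:relations} with $Q$ by the trace form gives
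$$
\sum_{B\ni\gamma}t_B(Q)=4Q(\gamma)+2\tr Q.
$$
So $Q$ takes the same value on all roots, and $Q=nH$, where $n=M_{\gamma,i}\cdot Q$ is a positive integer. Let $\Theta'$ be the cusp containing the subsystem $\{u_i+v_i+w_i\mid i=1,2,3\}$. No root of $\Theta$ lies in this subsystem or is orthogonal to it, so $\Theta\cap\Theta'=\emptyset$. By \eqref{equ:relations}, the monomial $y=\prod_{\gamma\in\Theta'}x_\gamma$ is a section of $H$, and it vanishes nowhere on $\Sigma_\Theta$. Hence every section of $nH$ differs from a scalar multiple of $y^n$ by a section that vanishes on $\Sigma_\Theta$. This completes the induction.

Every effective class therefore contains the divisor of a monomial, which gives \eqref{equ:eff}. By Lemma \ref{lem:covering}, each of the 81 divisors is negative on a curve class that is non-negative on all other prime divisors. So they span 81 distinct extremal rays, and none of the 81 generators can be omitted. The statement about $\calN/G$ follows by pulling back and pushing forward along the finite quotient map.
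\end{proof}

\section{Invariants of six points, and modular forms}

By Theorem \ref{teo:cox}, for every Weil divisor $Z$ on $\calN$ the space $H^0(\calN,\calO(Z))$ is spanned by rational functions $g$ such that $\operatorname{div}(g)+Z$ is supported on the nodal and Eckardt divisors. This is the form in which we apply it.

\begin{proof}[Proof of Corollary \ref{cor:classical}]
(i) Let $V$ be the space of invariants in question. We may assume that it contains an element $f_0\ne0$. The set $U\subset(\PP^2)^6$ of points in general position is a $\PGL(3,\CC)$-torsor over $\calM_{\rm sm,m}$. Its complement consists of the 21 hypersurfaces where three points are collinear or all six lie on a conic. A general point of one of these hypersurfaces, or of the exceptional divisor over one of the 15 diagonals, defines a general cubic surface with one node. In this way these 36 divisors dominate the 36 nodal divisors. The orders of vanishing along them therefore restrict, on the function field of $\calN$, to positive multiples of the orders along the $D_\alpha$.

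Consequently, for a rational function $g$ on $\calN$, the condition $gf_0\in V$ is a lower bound on the order of $g$ along each prime divisor. That is, $V=f_0\cdot H^0(\calN,\calO(Z))$ for a Weil divisor $Z$ whose pullback to $U$ is $\operatorname{div}(f_0)$. So $V$ is spanned by invariants that have no zeros on $U$ outside the Eckardt loci. By unique factorization, such an invariant is a scalar multiple of a monomial in the 66 irreducible invariants.

(ii) The quotient of two modular forms of the same weight and character is a rational function on the Baily--Borel compactification $\calN$, and the cusps have codimension 4. As in (i), the space in question, if nonzero, equals $f_0\cdot H^0(\calN,\calO(Z))$. Here $Z$ pulls back to $\operatorname{div}(f_0)$ away from the mirrors, where the map $\calB_4\to\calN$ is unramified in codimension one. The claim follows because the preimage of the 81 divisors is the union of the mirrors.
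\end{proof}

\end{document}
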